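# Short proofs of the Breuer–Seelig theorems on zeros of paraorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer and Seelig proved a lower bound on the spacing of zeros of paraorthogonal polynomials in terms of the Hausdorff continuity of the measure. We show that it follows from interlacing and counting, without spectral theory. The argument improves their dimension bound from $2/(1+\gamma)$ to $1/\gamma$, and it bounds the exceptional set itself. We also give elementary proofs of their theorems on clock spacing for singular continuous measures and on sine kernel asymptotics, with an explicit condition in place of "sufficiently sparse".

## 1. Introduction

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$, and let $m$ be normalized arc length. Let $\varphi_n$ be the orthonormal polynomials of $\mu$, and put $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$. We use two standard facts [8, Chapter 1]. The first is the Szegő recursion: $\varphi_0=\varphi_0^*=1$ and

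$$
\rho_n\varphi_{n+1}=z\varphi_n-\bar\alpha_n\varphi_n^*,\qquad
\rho_n\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n, \tag{1}
$$

where $|\alpha_n|<1$ and $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The second is Verblunsky's theorem: every sequence $(\alpha_n)$ in the open unit disk arises from exactly one such $\mu$.

For an arbitrary sequence $\beta_n\in\mathbb T$, the paraorthogonal polynomials are

$$H_n=z\varphi_{n-1}-\bar\beta_{n-1}\varphi_{n-1}^*,\qquad n\ge1.$$

Let $Z_n=\{\theta\in\mathbb R:H_n(e^{i\theta})=0\}$. A *gap* of $Z_n$ is an interval $(x,y]$ between consecutive points of $Z_n$. Let $g_n(\Theta)$ be the length of the gap containing $\Theta$. In the notation of [2], $g_n=\theta_0^{(n)}-\theta_{-1}^{(n)}$. Put

$$
A_\gamma=\Big\{e^{i\Theta}:\liminf_{n\to\infty}n^\gamma g_n(\Theta)<\infty\Big\},\qquad
K_n(z,w)=\sum_{k<n}\varphi_k(z)\overline{\varphi_k(w)}.
$$

We write $h^s$ for Hausdorff measure and $\dim_H$ for Hausdorff dimension.

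### Previous results

Breuer and Seelig [2] proved two main theorems and a kernel theorem underlying the second.

* **[2, Theorem 1.1].** One has $\limsup_n ng_n>0$ almost everywhere for $\mu_{\rm ac}$. For $\gamma>1$, the measure $\mu(A_\gamma\cap\cdot)$ is supported on a set of dimension at most $2/(1+\gamma)$. Hence, if $0<d<1$ and $\mu$ vanishes on sets of dimension at most $d$, then $n^{2/d-1}g_n\to\infty$ $\mu$-a.e.
* **[2, Theorem 1.2].** There are purely singular continuous measures with clock behavior at every point, for all $(\beta_n)$. That is, for all $\Theta$ and $j\in\mathbb Z$, the length of the $j$th gap from $\Theta$, multiplied by $n$, tends to $2\pi$.
* **[2, Theorem 3.1].** Suppose $\alpha_{N_\ell}=v_\ell\to0$ and all other coefficients vanish. If $(N_\ell)$ is sufficiently sparse, then the limit (2) below holds uniformly in $\zeta$ and locally uniformly for $|\operatorname{Im}a|,|\operatorname{Im}b|<1/2$.

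Their proof of the first theorem adapts a transfer matrix bound of Last and Simon [7]. It then invokes the transfer matrix description of the absolutely continuous spectrum, an almost everywhere growth bound for $\varphi_n$, and the circle version of power-law subordinacy theory [4].

The kernel theorem is proved by choosing the $N_\ell$ inductively, following Breuer's work on the real line [1]. The second theorem is deduced from it using a Freud–Levin–Lubinsky theorem and a cited theorem on the spectral type of sparse sequences [8, Theorem 12.5.2].

Eichinger, Lukić and Woracek [3] later characterized bulk universality with regularly varying scaling on the real line, using de Branges spaces, and obtained further singular examples. I know of no previous simplification of the theorems above, and of no improvement of the exponent $2/(1+\gamma)$.

### Results of this paper

**Theorem A.** *For every $\mu$ and every $(\beta_n)$:*

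1. *$\limsup_n ng_n(\Theta)>0$ for Lebesgue almost every $\Theta$.*
2. *$\dim_HA_\gamma\le1/\gamma$ for every $\gamma>1$.*

*In particular, if $0<d<1$ and $\mu$ vanishes on sets of dimension at most $d$, then $n^{1/d}g_n\to\infty$ $\mu$-a.e.*

This contains [2, Theorem 1.1], because $1/\gamma<2/(1+\gamma)$ and $1/d<2/d-1$.

The other results use the condition

$$\sum_{k<n}(k+1)|\alpha_k|=o(n). \tag{$*$}$$

It holds whenever $\alpha_n\to0$ and the nonzero coefficients lie on a sequence with $\liminf N_{\ell+1}/N_\ell>1$, since then $\sum_{N_\ell<n}(N_\ell+1)=O(n)$.

**Theorem B.** *If $(*)$ holds, then $ng_n(\Theta)\to2\pi$ uniformly in $\Theta$ and $(\beta_n)$, and $\mu$ has no atoms. There are purely singular measures satisfying $(*)$.*

The uniformity covers all gaps at once, so this contains [2, Theorem 1.2].

**Theorem C.** *If $(*)$ holds, then*

$$
\frac{K_n(\zeta e^{2\pi ia/n},\zeta e^{2\pi ib/n})}{K_n(\zeta,\zeta)}
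\longrightarrow S(a-\bar b),\qquad S(x)=e^{i\pi x}\frac{\sin\pi x}{\pi x}, \tag{2}
$$

*uniformly for $\zeta\in\mathbb T$ and for $a,b$ in compact subsets of $\mathbb C$.*

This contains [2, Theorem 3.1] and shows that $N_{\ell+1}\ge2N_\ell$ is sparse enough. Theorem C is not needed for Theorems A and B.

**What is new.** The main observation is that interlacing reduces Theorem A(2) to the degrees $2^k$, where the obvious covering suffices. Clock spacing and the sine kernel are both reduced to one scalar recursion, (7) below. Besides shorter proofs, this gives the bound $1/\gamma$ for the set $A_\gamma$ and the sufficiency of $(*)$.

The tools are classical. The phase recursion of Section 2 appears in [6, 11]. Simanek [11] used it to reprove Simon's clock theorem for summable coefficients [9]. The interlacing property is [10, Theorem 3.4]. The singularity argument is a version of Kakutani's square-root method [5]; for random decaying coefficients in general, see [8, Section 12.7]. We prove what we need from each of these, and use no result of [2].

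## 2. The phase

For $|w|<1$, let

$$P(w)=\frac{1-|w|^2}{|1-w|^2}=1+2\operatorname{Re}\frac{w}{1-w}$$

be the Poisson kernel. On $\mathbb T$ we have $|\varphi_n^*|=|\varphi_n|$. Where $\varphi_n\ne0$, the quotient $B_n=z\varphi_n/\varphi_n^*$ therefore has modulus one, and (1) reads

$$
\rho_n\varphi_{n+1}=z\varphi_n\,\overline{(1-\alpha_nB_n)},\qquad
\rho_n\varphi_{n+1}^*=\varphi_n^*\,(1-\alpha_nB_n). \tag{3}
$$

By induction, no $\varphi_n$ vanishes on $\mathbb T$, and there

$$|\varphi_{n+1}|^{-2}=P(\alpha_nB_n)\,|\varphi_n|^{-2}. \tag{4}$$

Dividing the two equations in (3) gives $B_n(e^{i\theta})=e^{i\eta_n(\theta)}$, where

$$
\eta_0(\theta)=\theta,\qquad \eta_{n+1}(\theta)=\theta+F_n(\eta_n(\theta)),\qquad
F_n(t)=t-2\arg(1-\alpha_ne^{it}). \tag{5}
$$

Here $\arg$ takes values in $(-\pi/2,\pi/2)$. We have

$$F_n'(t)=P(\alpha_ne^{it})>0,\qquad F_n(t+2\pi)=F_n(t)+2\pi.$$

Thus $\eta_{n-1}$ is strictly increasing and gains $2\pi n$ over a period. Also, $\theta\in Z_n$ exactly when $e^{i\eta_{n-1}(\theta)}=\bar\beta_{n-1}$. This has two consequences.

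**Counting.** *$Z_n$ has $n$ points per period, and $\eta_{n-1}$ increases by exactly $2\pi$ across each gap.*

**Interlacing.** *If $(x,y]$ is a gap of $Z_n$, then $[x,y]$ meets $Z_N$ for every $N\ge n$.*

Indeed, if $\eta_k$ increases by at least $2\pi$ on $[x,y]$, then so does $F_k\circ\eta_k$, and hence so does $\eta_{k+1}$. Starting from $k=n-1$, we find that $e^{i\eta_{N-1}}$ takes every value in $\mathbb T$ on $[x,y]$.

## 3. Proof of Theorem A

**Part 1.** The function $1/g_n$ has integral $1$ over each gap, so

$$\int_0^{2\pi}\frac{d\Theta}{ng_n(\Theta)}=1.$$

By Fatou's lemma, $\liminf_n 1/(ng_n)<\infty$ almost everywhere.

**Part 2.** Fix $1<p<\gamma$. Let $W_k$ be the union of the $2^k$ closed arcs of length $2\cdot2^{-kp}$ centered at the zeros of $H_{2^k}$.

If $e^{i\Theta}\in A_\gamma$, then $g_n(\Theta)\le(2n)^{-p}$ for infinitely many $n$. For such an $n$, choose $k$ with $n\le2^k<2n$. By interlacing, some point of $Z_{2^k}$ lies within distance $g_n(\Theta)\le2^{-kp}$ of $\Theta$. So $e^{i\Theta}\in W_k$ for infinitely many $k$.

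Hence $A_\gamma\subset\bigcup_{k\ge L}W_k$ for every $L$. For $s>1/p$ this gives

$$h^s(A_\gamma)\le\lim_{L\to\infty}\sum_{k\ge L}2^k\,(2\cdot2^{-kp})^s=0.$$

Thus $\dim_HA_\gamma\le1/p$. Let $p\uparrow\gamma$. The last assertion of the theorem follows by taking $\gamma=1/d$. ∎

**Remark.** The same proof works on the real line, with $g_n=\infty$ outside the gaps between zeros. The required interlacing is classical: between two zeros of an orthogonal polynomial lies a zero of each orthogonal polynomial of higher degree [12, Theorem 3.3.3].

## 4. Proof of Theorem B

### Clock spacing

Put $\delta_k=2|\alpha_k|/(1-|\alpha_k|)$. Differentiating (5) gives

$$\eta_{k+1}'=1+P(\alpha_kB_k)\,\eta_k',\qquad\text{where }\ |P(\alpha_kB_k)-1|\le\delta_k. \tag{6}$$

By induction, $|\eta_k'-(k+1)|\le E_k$ everywhere, where

$$E_0=0,\qquad E_{k+1}=E_k+\delta_k(E_k+k+1). \tag{7}$$

**Lemma.** *Under $(*)$, $E_n=o(n)$.*

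*Proof.* Condition $(*)$ forces $\alpha_n\to0$, so $T_n:=\sum_{k<n}(k+1)\delta_k=o(n)$. Choose $n_0$ with $T_n\le n/2$ for $n>n_0$. Choose $C\ge1$ with $E_k\le C(k+1)$ for $k\le n_0$. If $n>n_0$ and this bound holds for all $k<n$, then

$$E_n=\sum_{k<n}\delta_k(E_k+k+1)\le2CT_n\le Cn.$$

By induction, $E_n\le2CT_n$ for all $n>n_0$. ∎

Thus $\eta_{n-1}'/n\to1$ uniformly. By the mean value theorem, each gap of $Z_n$ has length $2\pi/\eta_{n-1}'(\xi)$ for some $\xi$. Therefore $ng_n\to2\pi$, uniformly in $\Theta$ and $(\beta_n)$.

### No atoms

Comparing (4) with (6) gives $|\varphi_n(e^{i\theta})|^{-2}\le\eta_n'(\theta)$, by induction. Since $\eta_n'=O(n)$, we get $\sum_n|\varphi_n(\zeta)|^2=\infty$ for every $\zeta\in\mathbb T$. Bessel's inequality for the indicator function of $\{\zeta\}$ says

$$\mu(\{\zeta\})^2\sum_n|\varphi_n(\zeta)|^2\le\mu(\{\zeta\}).$$

Hence $\mu(\{\zeta\})=0$.

### Singular examples

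Let $r_{2^j}=(j+2)^{-1/2}$ for $j\ge0$, and let $r_n=0$ for all other $n$. Put $\alpha_n=r_n\omega_n$, with the $\omega_n$ independent and uniform on $\mathbb T$. Then $(*)$ holds for every outcome, and $\sum r_n^2=\infty$. We show that $\mu$ is almost surely singular.

For $0\le r<1$, put $f(\omega)=P(r\omega)^{1/2}$ and $c(r)=\int f\,dm$. Since $P(r\omega)=\sum_{j\in\mathbb Z}r^{|j|}\omega^j$, we have $\int f^2\,dm=1$ and

$$r=\int(f^2-1)\,\bar\omega\,dm\le\|f-1\|_2\,\|f+1\|_2=2\sqrt{1-c(r)^2}.$$

So $c(r)^2\le1-r^2/4$, and $\prod_{k<n}c(r_k)\to0$.

Fix $z\in\mathbb T$. Both $\varphi_n(z)$ and $B_n(z)$ depend only on $\omega_0,\dots,\omega_{n-1}$. Given these variables, $\omega_nB_n(z)$ is uniform on $\mathbb T$. Hence (4) gives

$$\mathbb E\,|\varphi_n(z)|^{-1}=\prod_{k<n}c(r_k).$$

By Tonelli's theorem and Fatou's lemma, $\liminf_n\int|\varphi_n|^{-1}dm=0$ almost surely.

Write $d\mu_{\rm ac}=\sigma\,dm$. Then $\int|\varphi_n|^2\sigma\,dm\le1$, so Hölder's inequality gives, for every $n$,

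$$
\int\sigma^{1/3}dm=\int\big(|\varphi_n|^2\sigma\big)^{1/3}|\varphi_n|^{-2/3}dm
\le\Big(\int|\varphi_n|^{-1}dm\Big)^{2/3}.
$$

Thus $\mu_{\rm ac}=0$ almost surely. ∎

## 5. Proof of Theorem C

Fix $\zeta\in\mathbb T$ and $\lambda\in\mathbb C$. Put $\Lambda=\max(1,|\lambda|)$ and

$$
U_k=\frac{\varphi_k(\lambda\zeta)}{\varphi_k(\zeta)},\qquad
V_k=\frac{\varphi_k^*(\lambda\zeta)}{\varphi_k^*(\zeta)},\qquad
t_k=\frac{\alpha_kB_k(\zeta)}{1-\alpha_kB_k(\zeta)}.
$$

Dividing (1) at $\lambda\zeta$ by (3) at $\zeta$ gives

$$U_{k+1}=\lambda U_k+\bar t_k(\lambda U_k-V_k),\qquad V_{k+1}=V_k-t_k(\lambda U_k-V_k).$$

Since $2|t_k|\le\delta_k$, the error $\varepsilon_k=|U_k-\lambda^k|+|V_k-1|$ satisfies

$$
\varepsilon_{k+1}\le\Lambda\varepsilon_k+\delta_k|\lambda U_k-V_k|
\le\Lambda\varepsilon_k+\delta_k\big(\Lambda\varepsilon_k+|\lambda^{k+1}-1|\big).
$$

Now $\varepsilon_0=0$ and $|\lambda^{k+1}-1|\le(k+1)\Lambda^{k}|\lambda-1|$. Comparison with (7) gives, by induction,

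$$\varepsilon_n\le\Lambda^n|\lambda-1|\,E_n.$$

Take $\lambda=e^{2\pi ia/n}$ with $a$ bounded, and write $z_n=\lambda\zeta$. Then $\Lambda^n=O(1)$ and $|\lambda-1|=O(1/n)$. By the Lemma,

$$
\frac{\varphi_n(z_n)}{\varphi_n(\zeta)}\to e^{2\pi ia},\qquad
\frac{\varphi_n^*(z_n)}{\varphi_n^*(\zeta)}\to1, \tag{8}
$$

uniformly in $\zeta$ and in bounded $a$.

We now use the Christoffel–Darboux formula

$$(1-z\bar w)K_n(z,w)=\varphi_n^*(z)\overline{\varphi_n^*(w)}-\varphi_n(z)\overline{\varphi_n(w)}.$$

It holds because both sides vanish for $n=0$ and, by (1), have the same increments in $n$. With $w_n=\zeta e^{2\pi ib/n}$, this formula and (8) give

$$
G_n(a,b):=\frac{K_n(z_n,w_n)}{n|\varphi_n(\zeta)|^2}\longrightarrow
\frac{1-e^{2\pi i(a-\bar b)}}{-2\pi i(a-\bar b)}=S(a-\bar b).
$$

For any $R>0$, the convergence is uniform for $\zeta\in\mathbb T$, $|b|\le R$ and $|a-\bar b|=2R$.

The difference $G_n(a,b)-S(a-\bar b)$ is entire in $a$. By the maximum principle, the uniform convergence extends to $|a-\bar b|\le2R$, and so to all $|a|,|b|\le R$. Dividing by $G_n(0,0)\to1$ proves (2). ∎

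## 6. A consequence

In a remark after their Theorem 1.2, Breuer and Seelig suggest that their singular measures may be absolutely continuous with respect to $h^s$ for every $s<1$. Those measures satisfy $(*)$, so the following confirms this. For a related statement on the real line, see [3].

**Corollary.** *Under $(*)$, for each $0\le s<1$ there is $C_s$ such that $\mu(I)\le C_s|I|^s$ for all arcs $I$. In particular, $\mu\ll h^s$.*

*Proof.* We have $\sum_{2^j\le k<2^{j+1}}\delta_k\le2^{-j}T_{2^{j+1}}\to0$, so $\sum_{k<n}\delta_k=o(\log n)$. By (4) and the inequality in (6),

$$K_n(\zeta,\zeta)\ge n\exp\Big(-\sum_{k<n}\delta_k\Big)=n^{1-o(1)}.$$

Let $I$ be the arc of length $2\pi/n$ centered at $\zeta$. Since $|S|\ge2/\pi$ on $[-\frac12,\frac12]$, Theorem C gives $|K_n(z,\zeta)|\ge\frac12K_n(\zeta,\zeta)$ on $I$ for large $n$, uniformly in $\zeta$. Orthonormality gives $\int|K_n(z,\zeta)|^2d\mu(z)=K_n(\zeta,\zeta)$. Therefore

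$$\mu(I)\le4/K_n(\zeta,\zeta)\le n^{-1+o(1)}.$$

Every short arc lies in such an arc of at most twice its length, and the claim follows. ∎
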